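\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\stm}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Th}{\boldsymbol{\Theta}}
\newcommand{\tht}{\mathfrak{t}^{\theta}}

\begin{document}

\title{The Fourier transform of $\omega$-equivariant weighted orbital integrals over the real field, and its stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

Let $\tilde G$ be a twisted space under a connected reductive group $G$ over $\R$, let $\omega$ be a unitary character of $G(\R)$ and let $\tilde M$ be a Levi space. The main result of Waldspurger's article [IX] concerns the equivariant weighted orbital integral $I_{\tilde M}^{\tilde G}(\gamma,\omega,f)$ and its endoscopic counterpart $I_{\tilde M}^{\tilde G,{\cal E}}(\gamma,\omega,f)$. For $K$-finite $f$, their difference is the orbital integral of a cuspidal $K$-finite function $\epsilon_{\tilde M}(f)$ on $\tilde M(\R)$, and $\epsilon_{\tilde M}$ commutes with the centre of the enveloping algebra. The proof writes each of the two integrals in the form
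$$\int a(\gamma,\tilde\pi)\,I^{\tilde G}(\tilde\pi,f)\,d\tilde\pi$$
and shows that the two kernels, which are not computed, differ by an exponential polynomial. Moeglin and Waldspurger then proved by a global argument that $\epsilon_{\tilde M}=0$, see [X]. That result is unconditional since Halleck-Dub\'e's proof of the weighted fundamental lemma [HD]. For connected real groups, Arthur had given a local proof in [A4].

The purpose of this article is to compute the two kernels. We obtain an explicit formula for every real twisted space, every Levi space and every representation that occurs in the expansion (Theorem 5.1). Its ingredients are the characters of elliptic representations, the logarithmic derivatives of the Plancherel densities, and one explicit power series. We then deduce from it that the endoscopic integral has the same kernel (Theorem 6.2). Thus the comparison made in [IX] and [X] is replaced by an evaluation of both sides. The equality $\epsilon_{\tilde M}=0$ is not new, but it comes out here by a local argument, with no use of the weighted fundamental lemma.

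The formula is new already for connected groups. In that case the kernels exist by a theorem of Arthur [A2]. They were computed by Arthur, Herb and Sally for $SL(2,\R)$ [AHS], and by Hoffmann in real rank one [Ho1] and for $GL(3,\R)$ [Ho4]. In general, Hoffmann showed in [Ho2] that they are linear combinations of certain standard solutions of a holonomic system. In [Ho3] he proved descent formulas for the coefficients, and he derived from Arthur's asymptotic formula [A3] the coefficients of those solutions which do not decay at infinity. He left the other coefficients open, because the behaviour of the standard solutions at the singular set was not known. We determine all the coefficients. The result may be read as a weighted form of the theorem of Casselman [C] and Hecht--Schmid [HS] that computes a character from a Jacquet module.

Section 1 collects the weighted integrals of all Levi spaces into one function with values in a finite-dimensional algebra, and recalls how the local trace formula reduces the problem to weighted characters. Section 2 writes down the standard solutions and shows that their continuation across a wall is computed in rank one. This reduction is modelled on the one for Harish-Chandra's $c$-function, as used in [HO]. Section 3 passes the jump relations from the integrals to the kernels. Section 4 proves a limit formula, which takes the place of [A3] and holds in the twisted case. Section 5 states and proves the formula. The point is that the discrepancy between the kernel and the formula is unchanged across suitable walls, and each of its exponents becomes dominant in some chamber, where the limit formula removes it. Section 6 deals with endoscopy.

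Complex groups are covered by restriction of scalars, cf. [V] section 7. We consider only regular elements $\gamma$, and we prove nothing over non-archimedean fields.

\section{Weighted orbital integrals and weighted characters}

\subsection{Notation}

We use the setting of [IX]: a triple $(G,\tilde G,{\bf a})$ over $\R$ whose character $\omega$ is unitary, a minimal Levi space $\tilde M_0$, and a maximal compact subgroup $K$ in good position. Haar measures are fixed. An invariant form $(\cdot,\cdot)$ identifies each space with its dual, as in [IX] 1.7.

All Levi spaces contain $\tilde M_0$. We drop the tildes from Levi spaces, parabolic spaces and $\omega$-representations when no confusion can arise. Thus $\A_M$ means $\A_{\tilde M}$, $a_M$ is its dimension, and $f_M$ means $f_{\tilde M,\omega}$. For a Levi space $S$, put $W^S=Norm_{S(\R)}(\tilde M_0)/M_0(\R)$. The pointwise stabilizer of $\A_L$ in $W^G$ is $W^L$. We have

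(1) a map $\A_L\to\A_{M_0}$ which is induced by conjugation by an element of $S(\C)$ is induced by an element of $W^S$.

Indeed, a general point of $\A_L$ and its image can be moved by $W^S$ into one closed chamber for $S$. They are then conjugate and dominant for the same Borel subgroup of $S$, hence equal.

Let $\tilde T$ be a maximal twisted torus. After choosing $\eta\in\tilde T(\R)$, we view functions on $\tilde T(\R)$ as functions of $X\in\tht(\R)$ through $\gamma=\exp(X)\eta$. For $\xi\in\tht$, we write $e^{\xi}$ for the function $X\mapsto e^{(\xi,X)}$. Let $\alpha$ be a $\theta$-orbit of roots of $T$. As in [IX] 1.3 and 1.4, $n_\alpha$ is its cardinality and $N\alpha\in\tht$ is the sum of its elements. Let $y_\alpha(\gamma)$ be the scalar by which $ad_\gamma^{n_\alpha}$ acts on the corresponding root spaces. Then $y_\alpha=y_\alpha(\eta)e^{N\alpha}$, and $\gamma$ is regular if and only if no $y_\alpha(\gamma)$ equals $1$. If $\tilde T\subset S$, we denote by $W^S_\C$ the group of $\theta$-fixed elements in the complex Weyl group of $S$.

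Suppose that $\tilde T\subset M$ and $P\in{\cal P}(M)$. Let $\Sigma_P$ be the set of orbits of roots in the unipotent radical $U_P$, and put
$${\cal U}_P=\{X\in\tht;\ |y_\alpha|>1\text{ for all }\alpha\in\Sigma_P\}.$$
The corresponding elements $\gamma$ are called $P$-positive. If $\tilde T$ is elliptic in $M$, the sets of $P$-positive elements are the inverse images of the open chambers of $\A_M$, and their union is dense in $\tilde T(\R)$.

A parameter $\lambda\in\A_{L,\C}$ is called generic if it avoids a suitable countable set of affine hyperplanes, each of them stable under $\A_{G,\C}$.

\subsection{The algebra $\B_M$}

Let $\B_M$ be the complex vector space with basis $(b_M^S)_{S\in{\cal L}(M)}$. Define a product by
$$b_M^S\,b_M^{S'}=d_M^{S''}(S,S')\,b_M^{S''},\qquad\text{where }\A_{S''}=\A_S\cap\A_{S'}$$
and $d$ is Arthur's usual constant. If $b_M^S$ is seen as the unit volume element of $\A_M^S$, this is the exterior product with the signs forgotten. So $\B_M$ is a commutative associative algebra with unit $b_M^M$, graded by $a_M-a_S$. We write $x^S$ for the coefficient of $b_M^S$ in $x$.

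Let $\beta$ be a vector whose projection $\beta_M$ on $\A_M$ spans a line $\A_M^S$. We put $[\beta]_M=|\beta_M|\,b_M^S$. If $\beta_M=0$, we put $[\beta]_M=0$.

For $R\subset M$, the orthogonal projection $\A_R\to\A_M$ gives a homomorphism of algebras $p_M:\B_R\to\B_M$. It sends $[\beta]_R$ to $[\beta]_M$. It sends $b_R^S$ to $d_R^{S''}(M,S)b_M^{S''}$, where $\A_{S''}=\A_M\cap\A_S$, and this image is non-zero if and only if $\A_M+\A_S=\A_R$. We also define $b_R^Mx\in\B_R$ for $x\in\B_M$ by the rule $b_R^Mb_M^S=b_R^S$. Then $b_R^Mx=b_R^Mp_M(x)$ for $x\in\B_R$.

For $\gamma\in\tilde M(\R)$ strongly regular in $\tilde G$, put
$${\bf I}_M(\gamma,f)=\sum_{S\in{\cal L}(M)}I_M^S(\gamma,\omega,f_S)\,b_M^S.$$
The descent formula of [V] 1.3 reads
$$(1)\qquad {\bf I}_M(\gamma,f)=p_M{\bf I}_R(\gamma,f)\qquad\text{for }\gamma\in\tilde R(\R).$$
It is therefore enough to compute ${\bf I}_M$ on the elliptic tori of $M$.

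\subsection{Review of the symmetric local trace formula}

Let $J_L^G(\pi,f)$ be the weighted character with the canonical normalization recalled in [IX] 5.2. For $f$ with strongly regular support, let $\phi'_S(f)$ be a function on $\tilde S(\R)$ whose orbital integrals are the weighted orbital integrals $J_S^G(\gamma,\omega,f)$. Equivariant distributions ${I'}_L^G$ are defined inductively by
$$(1)\qquad J_L^G(\pi,f)=\sum_{S\in{\cal L}(L)}{I'}_L^S(\pi,\phi'_S(f)).$$
We define a distribution $\Theta_L^G(\pi)$ on the strongly regular set by
$${I'}_L^G(\pi,f)=\int_{\tilde G(\R)}D^G(\gamma)^{-1/2}\,\Theta_L^G(\pi,\gamma)f(\gamma)\,d\gamma.$$
In particular $\Theta_L^L(\pi)$ is the normalized character of $\pi$. The intertwining operators are meromorphic on smooth vectors [VW], so $\Theta_L^G(\pi_\lambda)$ is meromorphic in $\lambda\in\A_{L,\C}$.

We quote the following results of Moeglin [Moe], which are recalled in the proof of [IX] 8.4. For connected groups they are due to Arthur, [A2] section 4. Let $\tilde T$ be elliptic in $M$ and let $f$ be $K$-finite. As distributions on the strongly regular part of $\tilde T(\R)$,
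$$(2)\qquad v(\tilde T)\,I_M^G(\gamma,\omega,f)=\sum_{L}\frac{|W^L|}{|W^G|}(-1)^{a_M-a_L}\int_{\Pi_{disc}(L)}\overline{\Theta_L^G(\pi,\gamma)}\,I^L(\pi,f_L)\,d\pi.$$
This is the local trace formula of [W], made equivariant by the maps $\phi'$ in one variable and by the maps $\phi$ in the other. The constant $v(\tilde T)>0$ depends only on the torus and its measures. The set $\Pi_{disc}(L)$ consists of representatives of the discrete $\omega$-representations of $\tilde L(\R)$, and $d\pi$ is the measure on the spectral side of the local trace formula for $\tilde L$. On each orbit of $i\A_L$ it is a multiple of Lebesgue measure, non-zero if the orbit is elliptic. Neither $v(\tilde T)$ nor $d\pi$ depends on the ambient space.

For $\psi$ smooth and supported in the strongly regular part of a fixed compact set, $\langle\Theta_L^G(\pi_\lambda),\psi\rangle$ is smooth in $\lambda\in i\A_L$. By the proof of [IX] 8.4(ii), there are $C,d,k$ independent of $\lambda$ and $\psi$ such that
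$$(3)\qquad |\langle\Theta_L^G(\pi_\lambda),\psi\rangle|\leq C\big(\inf_{Supp(\psi)}D^G\big)^{-d}\,\|\psi\|_{C^k}.$$

A discrete $\pi$ which is not elliptic is a multiple of some $Ind_R^L(\sigma)$, where $R\neq L$ and $\sigma$ is elliptic. The descent formulas for $J_L^G(\pi)$ and $J_S^G(\gamma)$, inserted in (1), give the usual formula
$$(4)\qquad \Theta_L^G(Ind_R^L(\sigma),\gamma)=\sum_{S\in{\cal L}(R)}d_R^G(L,S)\sum_{w\in W^G/W^S,\ M\subset wS}\Theta_{wR}^{wS}(w\sigma,\gamma).$$
So the Fourier transform of $I_M^G$ is known once we know $\Theta_L^G(\pi)$ for elliptic $\pi$.

\subsection{The kernel $\Th_M$}

We fix a Levi space $L$ and an elliptic $\omega$-representation $\tau$ of $\tilde L(\R)$ whose central character is trivial on $\exp(\A_L)$. On an elliptic torus $\tilde T$ of $M$, put
$$(1)\qquad\Th_M(\tau_\lambda,\gamma)=\sum_{S\in{\cal L}(M)}b_M^S\sum_{w\in W^S\backslash W^G,\ wL\subset S}\Theta_{wL}^S(w(\tau_\lambda),\gamma).$$
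Its coefficient of $b_M^G$ is $\Theta_L^G(\tau_\lambda,\gamma)$.

Let $\varphi$ be a Paley--Wiener function on $\A_{L,\C}$. As in [IX] 8.9, the trace Paley--Wiener theorem attaches to it a $K$-finite function $f_\varphi$. The Fourier transform of $f_\varphi$ is obtained by placing $\varphi$ on the family $(\tau_\lambda)$ and symmetrizing under $W^G$. By [IX] 8.4(2), only finitely many non-elliptic discrete families are induced from this family. Fix a non-zero polynomial $q$ which vanishes on the corresponding affine subspaces, and assume that $q$ divides $\varphi$. Apply 1.3(2) to each $S\in{\cal L}(M)$. The $W^S$-orbits in $\{w\in W^G/W^L;\ wL\subset S\}$ have $|W^S|/|W^L|$ elements. After multiplying $f_\varphi$ by a constant independent of $M$ and $\tilde T$, we therefore get
$$(2)\qquad(-1)^{a_M}v(\tilde T)\,{\bf I}_M(\gamma,f_\varphi)=\int_{i\A_L}\overline{\Th_M(\tau_\lambda,\gamma)}\,\varphi(\lambda)\,d\lambda.$$
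We shall use repeatedly that a continuous function of polynomial growth on $i\A_L$ is zero if its integral against every such $\varphi$ is zero.

\section{The differential equations}

\subsection{The system}

Let $\tilde T$ be a maximal twisted torus of $M$. By [IX] 1.2(1) and by 1.2(1) above, for $z\in\mathfrak{Z}(G)$ we have
$${\bf I}_M(\gamma,zf)=\Big(\sum_{S\in{\cal L}(M)}\delta_M^S(\gamma,z_S)\,b_M^S\Big){\bf I}_M(\gamma,f).$$
These operators commute with each other. Indeed, a component of lowest degree of a commutator kills all ordinary orbital integrals, whose germs at a strongly regular point are arbitrary.

Because of the bar in 1.4(2), we use the complex conjugates of these operators. We index them by their components of degree zero. So for every $W^G_\C$-invariant polynomial $p$ on $\tht$ we have an operator
$${\bf D}_p=p(\partial)+\sum_{S\neq M}D_p^S\,b_M^S,\qquad\text{where }p(\partial)e^\xi=p(\xi)e^\xi.$$
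By [IX] 1.3--1.6, the coefficients of $D_p^S$ are rational functions whose denominators are products of terms $1-y_\alpha$, and they tend to $0$ at infinity in every chamber. Applying the last property to the numerators, we obtain

(1) for any $\theta$-stable positive system, each coefficient of $D_p^S$ is the quotient of a finite sum $\sum a_\kappa e^{-\kappa}$ by a power of $\prod_{\alpha>0}(1-y_\alpha^{-1})$, where the $\kappa$ are non-zero elements of the cone spanned by the positive $N\alpha$.

For $p(\xi)=(\xi,\xi)$, the computation of [IX] 1.7 gives ${\bf D}_p=\Delta+{\bf V}$, where $\Delta e^\xi=(\xi,\xi)e^\xi$ and, on ${\cal U}_P$,
$$(2)\qquad{\bf V}=\sum_{\alpha\in\Sigma_P}\frac{2n_\alpha[N\alpha]_M}{(1-y_\alpha)(1-y_\alpha^{-1})}=-\sum_{\alpha\in\Sigma_P}\sum_{m\geq1}2m\,n_\alpha[N\alpha]_M\,y_\alpha^{-m}.$$

{\bf Remark.} The arXiv version of [IX] 1.7 has the opposite sign, which is harmless there. In rank one, the element $Y=E_+E_-+E_-E_+$ used in that proof sends $H_P$ to $-(N\alpha)_M$ and $H_{\bar P}$ to $(N\alpha)_M$. The weight $v_M$ is the length of $H_{\bar P}-H_P$, so $Y$ sends it to $+2|(N\alpha)_M|$, which gives (2). The same sign is forced by [IX] 4.1: the double pole of ${\bf V}$ has to cancel that of $\Delta(-|\check\alpha|\log|\alpha(X)|)$.

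\medskip

Let $\xi_\tau$ be the $\theta$-fixed part of the infinitesimal character of $\tau$, normalized so that $p(\partial)\Theta_L^L(\tau)=p(\xi_\tau)\Theta_L^L(\tau)$. It is orthogonal to $\A_L$. We transport $\xi_\tau+\lambda$ to $\tht$ by a conjugation in $G(\C)$. By 1.4(2), the kernel $u=\Th_M(\tau_\lambda)$ satisfies
$$(3)\qquad{\bf D}_p\,u=p(\xi)\,u\quad\text{for all }p,$$
with $\xi=\xi_\tau+\lambda$. This holds first for imaginary $\lambda$, then for all $\lambda$ by continuation.

The polynomial algebra of $\tht$ is free of rank $|W^G_\C|$ over its invariants. Fix a basis $(U_i)$ containing $1$. The system (3) is triangular for the grading, so the vector $Y=(\partial_{U_i}u^S)_{i,S}$ satisfies a linear system
$$(4)\qquad dY=\Omega Y.$$
The entries of $\Omega$ are polynomials in $\xi$, in the coefficients of the ${\bf D}_p$ and in the derivatives of these coefficients. Hence the solutions of (3) are analytic. They continue along any path in $\tht$ on which no $y_\alpha$ equals $1$. Their germs at a point form a space of dimension at most $|W^G_\C|\dim(\B_M)$. In particular $\Th_M(\tau_\lambda,\gamma)$ is a function, analytic in $\gamma$ and meromorphic in $\lambda$.

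\subsection{The standard solutions}

For $P\in{\cal P}(M)$, define
$$(1)\qquad\Psi^P(e^\xi)=e^\xi\sum_{r\geq0}\ \sum_{\substack{\alpha_1,\dots,\alpha_r\in\Sigma_P\\ m_1,\dots,m_r\geq1}}\ \prod_{i=1}^r\frac{2m_i\,n_{\alpha_i}[N\alpha_i]_M\,y_{\alpha_i}^{-m_i}}{(\kappa_i,\kappa_i-2\xi)},$$
where $\kappa_i=m_1N\alpha_1+\dots+m_iN\alpha_i$. Only the terms with $r\leq a_M-a_G$ are non-zero. When $\xi$ stays in a compact set, all but finitely many of the numbers $|(\kappa_i,\kappa_i-2\xi)|$ exceed $1$. So the series converges normally on compact subsets of ${\cal U}_P$ and is meromorphic in $\xi$. For connected groups, its components are the standard solutions of [Ho2].

\stm{Lemma}{The function $\Psi^P(e^\xi)$ satisfies 2.1(3). For $\xi$ in general position, the $\Psi^P(e^{w\xi})$, $w\in W^G_\C$, form a basis over $\B_M$ of the local solutions.}

Proof. On a term with exponent $\xi-\kappa$, the operator $\Delta-(\xi,\xi)$ acts by $(\kappa,\kappa-2\xi)$. By 2.1(2), it follows that $\Delta+{\bf V}-(\xi,\xi)$ kills (1). It therefore kills $u=({\bf D}_p-p(\xi))\Psi^P(e^\xi)$. Choose a positive system containing $\Sigma_P$. By 2.1(1), $u$ is a series in exponentials $e^{\xi-\kappa}$, with $\kappa\neq0$ in the positive cone. If $u\neq0$, a minimal such $\kappa$ satisfies $(\kappa,\kappa-2\xi)=0$. This is impossible for $\xi$ in general position, so $u=0$. The functions $\Psi^P(e^{w\xi})$ are independent over $\B_M$, as their exponents show, and the bound on the dimension finishes the proof. $\square$

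\medskip

An element of $W^G_\C(\xi_\tau+\lambda)$ has the form $\xi=\xi_0+\iota(\lambda)$. Here $\iota:\A_L\to\tht$ is induced by a conjugation in $G(\C)$, and $\xi_0$ is orthogonal to the image of $\iota$. For generic $\lambda$, the exponent $\xi$ determines $\iota$. We call $\iota$ the {\it direction} of $\xi$.

Call a term $b_M^Se^\xi$ {\it admissible} if $\A_S\subset\iota(\A_L)$. Multiply (1) by $b_M^S$. In each surviving term, the projections of the $N\alpha_i$ on $\A_S$ are linearly independent. Hence $(\kappa_i,\iota(\lambda))$ is not constant in $\lambda$, and no denominator vanishes for generic $\lambda$. We may thus define $\Psi^P$ as a $\B_M$-linear operator on sums of admissible terms. We let it act as the identity on $b_M^Gu$, for any function $u$. It is injective, since it is the identity modulo terms of higher degree. Two properties can be read off from (1):

(2) $\Psi^P$ commutes with conjugation by $M(\C)$;

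(3) if $R\subset M$ and $P_1\in{\cal P}(R)$ is contained in $P$, then $p_M\circ\Psi^{P_1}=\Psi^P\circ p_M$.

\subsection{Continuation across a wall}

Let $P,P'\in{\cal P}(M)$ be adjacent. Let $Q\in{\cal P}(S)$ be the smallest parabolic space containing both, so that $a_S=a_M-1$. Let $\ell$ be a path in ${\cal U}_Q$, from ${\cal U}_P$ to ${\cal U}_{P'}$, on which no $y_\alpha$ equals $1$. We denote by $\ell_*$ the analytic continuation along $\ell$. Put $s_\alpha(\xi)=2(\xi,N\alpha)/(N\alpha,N\alpha)$.

\stm{Proposition}{There is an operator $B(e^\xi)=\sum_{w\in W^S_\C}B_w(\xi)e^{w\xi}$ such that
$$\ell_*\Psi^P(e^\xi)=\Psi^{P'}\big(e^\xi+b_M^SB(e^\xi)\big).$$
The functions $B_w$ are holomorphic wherever $s_\alpha(\xi)\notin{\mathbb Z}$ for all $\alpha\in\Sigma_P-\Sigma_Q$. They are the same for the ambient spaces $G$ and $S$.}

Proof. Suppose first that $G=S$. Put $h(z,s)=\sum_{m\geq1}z^m/(m-s)$. Then
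$$\Psi^P(e^\xi)=e^\xi\Big(1+\sum_{\alpha\in\Sigma_P}\frac{2n_\alpha[N\alpha]_M}{(N\alpha,N\alpha)}\,h(y_\alpha^{-1},s_\alpha(\xi))\Big).$$
Both $h(z,s)$ and $s^{-1}+h(z^{-1},-s)$ solve the equation $(z\partial_z-s)u=z/(1-z)$. After continuation they differ by a multiple of $z^s$, with a coefficient holomorphic for $s\notin{\mathbb Z}$. Moreover $y_\alpha^{-s_\alpha(\xi)}e^\xi$ is a multiple of $e^{w\xi}$, where $w$ is the reflection in $N\alpha$. This proves the assertion and defines $B$.

In general, Lemma 2.2 gives $\ell_*\Psi^P(e^\xi)=\sum_{w\in W^G_\C}a_w\Psi^{P'}(e^{w\xi})$ with $a_w\in\B_M$. Choose $H\in\A_S$ in the open chamber of $Q$. Translating $\ell$ by $tH$, for $t\geq0$, does not change the $a_w$. By 2.1(1), the matrix $\Omega(X+tH)$ of 2.1(4) has a limit as $t\to\infty$, uniformly for $X$ near $\ell$. Near the origin of $\ell$, formula 2.2(1) shows that
$$e^{-t(\xi,H)}\Psi^P(e^\xi)(X+tH)\longrightarrow\Psi^{P\cap S}(e^\xi)(X).$$
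Solutions of linear differential equations depend continuously on the coefficients and on the initial values. So, near the end of $\ell$,
$$e^{-t(\xi,H)}\sum_wa_w\Psi^{P'}(e^{w\xi})(X+tH)\longrightarrow\ell_*\Psi^{P\cap S}(e^\xi)(X).$$
Take $\xi$ close to $-H$. Then $Re(w\xi-\xi,H)>0$ for $w\notin W^S_\C$. Distinct exponentials are linearly independent, so the existence of the limit forces $a_w=0$ for these $w$. The limit is then $\sum_{w\in W^S_\C}a_w\Psi^{P'\cap S}(e^{w\xi})$, and the remaining $a_w$ are those of the space $S$. The identity extends to all $\xi$ by meromorphy. $\square$

\medskip

For generic $\lambda$, the proposition applies to any admissible term $b_M^{S'}e^\xi$. If $b_M^{S'}b_M^S=0$, the term containing $B$ is absent. Otherwise the $N\alpha$, for $\alpha\in\Sigma_P-\Sigma_Q$, do not vanish on $\A_{S'}$, so that $s_\alpha(\xi)\notin{\mathbb Z}$. The new terms are admissible, because $W^S_\C$ fixes $\A_S\cap\A_{S'}$.

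\section{Local properties}

\subsection{Jumps of the weighted orbital integrals}

Let $\tilde T$ be elliptic in $M$. A {\it singular hyperplane} is an affine hyperplane of $\tht(\R)$ on which $\exp(X)\eta$ is not strongly regular. Take for $\eta$ a point in general position on such a hyperplane, and let $x=0$ be its equation. We denote by $u^\pm$ the Taylor series at $\eta$ of a function $u$ on the side $\pm x>0$. There are three cases. The one-sided limits that occur in them exist.

(a) The group $G_\eta$ is a torus. Then ${\bf I}_M^+={\bf I}_M^-$.

(b) The group $G_\eta$ has semisimple rank one and its roots are imaginary. Then $G_\eta=M_\eta$, and the components of ${\bf I}_M$ are ordinary orbital integrals on $\tilde M(\R)$ near $\eta$, by [V] 1.3. Harish-Chandra's jump relation and 1.2(1) give
$${\bf I}_M^++{\bf I}_M^-=c\,C^*(p_M{\bf I}_{M_1}).$$
The right side is zero if the root is compact. Otherwise $C$ is a Cayley transform, that is, a conjugation in $M(\C)$. It maps $\tilde T$ onto an elliptic torus of a maximal Levi space $M_1$ of $M$.

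(c) The group $G_\eta$ has semisimple rank one and its roots $\pm x$ are real. The Cayley transform $C$ maps $\tilde T$ onto an elliptic torus of a Levi space $S\supset M$ with $a_S=a_M-1$. Let $s$ be the reflection of $G_\eta$ on that torus, and $\check\alpha$ the coroot. Put ${\bf I}_M^{mod}=(1+|\check\alpha|\log|x|\,b_M^S){\bf I}_M$. By [IX] 4.1, which rests on [A1] Lemma 13.1,
$${\bf I}_M^{mod,+}-{\bf I}_M^{mod,-}=c\,b_M^S\,C^*(1-s^*){\bf I}_S^+.$$

The constants $c$ depend only on $G_\eta$ and on the measures.

\subsection{Jumps of the kernels}

Define $\Th_M^{mod}$ as in (c). In cases (a) and (b), put $\Th_M^{mod}=\Th_M$.

\stm{Proposition}{Let $\lambda$ be generic. On each side of the hyperplane, $\Th_M^{mod}(\tau_\lambda)$ extends holomorphically to a neighbourhood of $\eta$. These extensions satisfy the relations (a), (b), (c), with constants that depend neither on $(L,\tau,\lambda)$ nor on the ambient Levi space.}

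Proof. Suppose first that $\lambda$ is imaginary. Work on a small half-ball $x>0$. Say that a function of $(X,\lambda)$ is {\it tame} if it extends holomorphically in $X$ to a ball about $0$ independent of $\lambda$, and if each of its derivatives in $X$ is bounded on the half-ball by a polynomial in $|\lambda|$. We prove that each component $u$ of $\Th_M^{mod}$ is tame, by induction on its degree.

Conjugate ${\bf D}_p$ by $1+|\check\alpha|\log|x|\,b_M^S$ in case (c). Since $(b_M^S)^2=0$, this only adds a multiple of $b_M^S[{\bf D}_p,\log|x|]$, whose coefficients are meromorphic. So in all cases
$$(1)\qquad\big(p(\partial)-p(\xi_\tau+\lambda)\big)u=x^{-j}h_p,$$
where $j$ depends on $p$ and $h_p$ is tame by induction. Integrate (1) against $\bar\varphi$. By 1.4(2) and 3.1, the left side then has a finite limit at every nearby point of the hyperplane. Hence $\int h_p\bar\varphi\,d\lambda$ vanishes there to order $j$. As $\varphi$ is arbitrary, so does $h_p$. Thus the right side of (1) is tame.

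By (1), every derivative $\partial_Uu$ is the sum of a tame function and of a combination of the finitely many $\partial_{U_i}u$, with coefficients polynomial in $\lambda$. So $\partial_Uu$ satisfies an estimate of the form 1.3(3), with a constant polynomial in $|\lambda|$ and with $d$ and $k$ independent of $U$. Sobolev's inequality on balls of radius $x/2$ gives
$$|\partial_Uu|\leq C_U(1+|\lambda|)^{N_U}x^{-d'},$$
with $d'$ independent of $U$. Integrating $d'+1$ times in $x$ removes the factor $x^{-d'}$, as in [IX] 8.1. Finally, (1) shows that $(\partial_{U_i}u)$ satisfies a first-order system with constant coefficients and holomorphic right side. So it extends holomorphically, and $u$ is tame.

We may now take boundary values under the integral sign in 1.4(2). This gives the relations for imaginary $\lambda$. Their constants come from those of 3.1 by conjugation, a change of sign, and multiplication by a ratio of two numbers $v(\tilde T)$.

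For complex $\lambda$, the system 2.1(4) continues $\Th_M^{mod}$ to a multivalued function on a complex ball with $x=0$ removed, meromorphic in $\lambda$. Being single-valued, having no negative Laurent coefficients in $x$, and satisfying our linear relations are all preserved by continuation in $\lambda$. $\square$

\medskip

The same estimates hold on compact sets of strongly regular elements. So 1.3(2) is also true pointwise.

\subsection{Periodicity}

Let $\varepsilon(X)=\pm1$ be a sign on $\tht(\R)$ which changes exactly across the singular hyperplanes of type (b). It is invariant under $\Lambda=2\ker(\exp)$, see [IX] 8.8. The lattice $\Lambda$ spans the orthogonal complement of $\A_M$ in $\tht(\R)$. Hence

(1) if $\lambda$ is generic and the direction of $\xi$ does not map $\A_L$ into $\A_M$, there is $Y\in\Lambda$ with $e^{(\xi,Y)}\neq1$.

In particular, such a $\xi$ cannot occur in a $\Lambda$-periodic exponential polynomial.

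\subsection{The constants $n_P(\tau,\chi)$}

For a Levi space $R$, let ${\cal X}(R)$ be the set of the $\sigma_\nu$, where $\nu\in\A_{R,\C}$ and $\sigma$ runs over representatives of the elliptic $\omega$-representations of $\tilde R(\R)$ with central character trivial on $\exp(\A_R)$.

\stm{Lemma}{Let $R\subset L$ and $P\in{\cal P}^L(R)$. There are unique numbers $n_P(\tau,\chi)$, almost all zero, such that
$$\Theta_L^L(\tau,\gamma)=\sum_{\chi\in{\cal X}(R)}n_P(\tau,\chi)\,\Theta_R^R(\chi,\gamma)$$
for all regular $P$-positive elements $\gamma$ that are elliptic in $R$.}

Proof. Locally $\Theta_L^L(\tau)=\sum p_\xi e^\xi$, where the $p_\xi$ are polynomials. They are constants, by the argument of Fomin and Shapovalov [FS], which runs as follows. Suppose not. Among the $\xi$ with $p_\xi$ non-constant, let $\xi_1$ be the highest for a generic order. Tensor $\tau$ with the finite-dimensional representation of $L_{AD}\rtimes\langle\theta\rangle$ of large $\theta$-fixed highest weight $\kappa$. In the character of the product, the regular exponent $\xi_1+\kappa$ has a non-constant coefficient. But this character is a sum of eigendistributions, and these have constant coefficients at regular exponents.

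Now take $L$ as the ambient space. Then $\Th_R=\Theta_L^L(\tau)b_R^L$, and the right side of (b) is zero because $p_R(b_{R_1}^L)=0$ for $R_1\subsetneq R$. So $\varepsilon\Theta_L^L(\tau)$ is one sum of exponentials on the whole $P$-positive region. Group its terms according to the restriction $\nu$ of the exponent to $\A_R$. Each group extends to a $\mathfrak{Z}(R)$-finite equivariant function on the elliptic set of $\tilde R(\R)$, whose product with $\varepsilon$ is smooth. Up to complex conjugation and a cut-off along $\A_R$, it is the orbital integral of a cuspidal function, by the criterion recalled in [IX] 8.2. Such a function is determined by its pairings with elliptic characters ([IV] 1.4), and these characters are orthogonal [W]. By $\mathfrak{Z}(R)$-finiteness, only finitely many $\sigma$ give a non-zero pairing. $\square$

\medskip

For a discrete series representation of a connected group, the numbers $n_P(\tau,\chi)$ are given by the classical discrete series constants, see [He].

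\subsection{The unweighted kernels}

Let $R\subset M$, let $\chi\in{\cal X}(R)$ be generic, and let $\tilde T$ be elliptic in $M$. By 1.3(2), the function $\Theta_R^M(\chi)$ on $\tilde T(\R)$ is the kernel of the {\it ordinary} orbital integrals of $\tilde M$. These kernels were studied by Herb [He], Bouaziz [B] and Renard [R]. We recall how to compute them in finite terms.

If $R=M$, the kernel is a character. Suppose $R\neq M$. On each alcove $O$ cut out by the hyperplanes of type (b), $\varepsilon\Theta_R^M(\chi)$ is an exponential polynomial $F_O$. With ambient space $M$, relation (b) reads
$$(1)\qquad\Theta_R^M(\chi)^++\Theta_R^M(\chi)^-=c\,C^*\sum_{u\in W^{M_1}\backslash W^M,\ uR\subset M_1}\Theta_{uR}^{M_1}(u\chi).$$
By induction on $\dim(M)$, the difference $F_O-F_{O+Y}$ is thus a known sum of exponentials for every $Y\in\Lambda$. Periodicity gives
$$F_O(X+Y)-F_O(X)=(F_O-F_{O+Y})(X+Y).$$
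Let $\xi$ be an exponent. Since $a_R>a_M$, 3.3(1) provides $Y$ with $e^{(\xi,Y)}\neq1$. Hence

(2) the coefficient of $e^\xi$ in $F_O$ is a constant, equal to $(1-e^{-(\xi,Y)})^{-1}$ times its coefficient in $F_O-F_{O+Y}$.

\section{A limit formula}

\subsection{Plancherel factors}

Let $\chi\in{\cal X}(R)$ and let $\beta$ be a reduced root of $\A_R$. Let $\mu_\beta(\chi)=\mu_{-\beta}(\chi)$ be the corresponding rank-one Plancherel factor, that is, the inverse of the product of the two opposite intertwining operators. Let $\mu'_\beta(\chi)$ be the derivative at $z=0$ of $z\mapsto\mu_\beta(\chi_{z\beta/(\beta,\beta)})$. By the formulas recalled in [IX] 5.1, $\mu_\beta$ is a product of affine functions and of tangents or cotangents. Hence

(1) $(\mu'_\beta/\mu_\beta)(\chi_\lambda)$ is a linear combination of functions $1/(s+c)$ and $1/\sin(ks+c)$ of $s=(\lambda,\beta)$, with $k\in\R^\times$ and $c\in\C$.

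For $R\subset M$ and $P\in{\cal P}(M)$, put
$$(2)\qquad{\bf m}^P(\chi)=\prod_\beta\Big(1-\frac{\mu'_\beta(\chi)}{2\mu_\beta(\chi)}\,[\beta]_M\Big)\in\B_M,$$
where $\beta$ runs over the reduced roots of $\A_R$ in $U_P$. Let $m^P(\chi)$ be its coefficient of $b_M^G$. If $P\subset Q\in{\cal P}(S)$, then $p_S{\bf m}^P(\chi)={\bf m}^Q(\chi)$.

\subsection{The formula}

Suppose that $M\subset L\neq G$, and let $\tilde T$ be elliptic in $M$. Let $Q\in{\cal P}(L)$, let $H\in\A_L$ lie in the open chamber of $Q$, and put $a_t=\exp(tH)$. Let ${\cal V}\subset\tilde T(\R)$ be an open set of strongly regular $Q$-positive elements.

\stm{Proposition}{Let $\lambda$ be generic, with real part sufficiently positive for $Q$. Suppose that, as $t\to\infty$ and locally uniformly on ${\cal V}$, the function $e^{-t(\lambda,H)}\Th_M(\tau_\lambda,a_t\gamma)^S$ is bounded for $S\neq G$, and equals $F(t,\gamma)+o(1)$ for $S=G$, where $F$ is a polynomial in $t$ with continuous coefficients. Then
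$$F(t,\gamma)=m^Q(\tau_\lambda)\,\Theta_L^L(\tau_\lambda,\gamma).$$}

Proof. Let $\pi=Ind_Q^G(\tau_\lambda)$, $U=U_Q$ and $\bar U=U_{\bar Q}$. Let $h\in C_c^\infty(G(\R))$ be non-negative, of integral $1$, and supported near $1$. Let $f_t$ be the function obtained by smoothing the Dirac mass at $a_t\gamma$ with $h$ on the left and $\omega^{-1}h$ on the right. Then $\pi(f_t)=\pi(h)\pi(a_t\gamma)\pi(h)$. We compute in two ways the quantity
$$j(t)=D^G(a_t\gamma)^{1/2}e^{-t(\lambda,H)}J_L^G(\tau_\lambda,f_t).$$

We first show

(1) each point of the support of $f_t$ has the form $x^{-1}a_t\gamma'x$, with $x$ near $1$ and $\gamma'\in\tilde T(\R)$ near $\gamma$, uniformly in $t\geq0$.

After a small conjugation, the point is $za_t\gamma$ with $z$ near $1$. Let $\sigma_t$ be conjugation by $a_t\gamma$. We look for $x=\bar u\,\sigma_t^{-1}(u)$ and $l\in L(\R)$ such that $za_t\gamma=x^{-1}la_t\gamma x$. The equation is
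$$z=\sigma_t^{-1}(u)^{-1}\,\bar u^{-1}\,l\,\sigma_t(\bar u)\,u.$$
It depends on $t$ only through the restrictions of $\sigma_t$ to $\bar U$ and of $\sigma_t^{-1}$ to $U$. These range over a relatively compact family of endomorphisms, with spectral radii bounded by a number less than $1$. So the inverse function theorem applies uniformly in $t$. A small conjugation in $L(\R)$ then moves $l\gamma$ into $\tilde T(\R)$. This proves (1).

Insert Weyl's integration formula in 1.3(1) and symmetrize under $W^G$, which has representatives in $K$. We find that $J_L^G(\tau_\lambda)$ is given on the strongly regular set by the function
$$x^{-1}\gamma'x\mapsto\omega(x)D^G(\gamma')^{-1/2}\sum_{S\in{\cal L}(M)}v_S^G(x)\,\Th_M(\tau_\lambda,\gamma')^S.$$
The weight $v_S^G$ vanishes at $x=1$ when $S\neq G$. (This vanishing is used in a similar way for $p$-adic $GL(2)$ in [WCP].) Let $d$ be the degree of $F$ in $t$, with $d=0$ if $F=0$. Then (1) gives, for $t\geq1$,
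$$(2)\qquad|j(t)-F(t,\gamma)|\leq e(h)\,t^d+o(1),$$
where $e(h)\to0$ as the support of $h$ shrinks to $1$.

For the second computation, write $J_L^G(\tau_\lambda,f_t)=trace({\cal M}\pi(f_t))$. The operator ${\cal M}$ is attached to the $(G,L)$-family
$$c_{Q'}(\zeta)\,J_{Q'|Q}(\tau_\lambda)^{-1}J_{Q'|Q}(\tau_{\lambda+\zeta}),\qquad c_{Q'}(\zeta)=\mu_{Q'|Q}(\tau_\lambda)^{-1}\mu_{Q'|Q}(\tau_{\lambda+\zeta/2}).$$
Put $J=J_{\bar Q|Q}(\tau_\lambda)$. We have $J=J_{\bar Q|Q'}(\tau_\lambda)J_{Q'|Q}(\tau_\lambda)$, and these integrals converge absolutely. Composing the two integrals which define $J_{\bar Q|Q'}(\tau_\lambda)J_{Q'|Q}(\tau_{\lambda+\zeta})$, we see that this operator sends $\phi$ to
$$g\mapsto\int_{\bar U}\phi(\bar ug)\,e^{(\zeta,H_Q(\bar ug)-H_{Q'}(\bar ug))}\,d\bar u.$$
Therefore
$$(3)\qquad(J{\cal M}\phi)(g)=\int_{\bar U}\phi(\bar ug)V(\bar ug)\,d\bar u,$$
where $V(x)$ is attached to the $(G,L)$-family $c_{Q'}(\zeta)e^{(\zeta,H_Q(x)-H_{Q'}(x))}$. The function $V$ is continuous. The family $(c_{Q'})$ is a product over roots, so [A5] Lemma 7.1 gives $V(1)=m^Q(\tau_\lambda)$.

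We now follow Langlands' computation of the leading asymptotics of matrix coefficients. The operator $A=\pi(\gamma)\pi(h){\cal M}\pi(h)$ has a smooth kernel $k_A$, with values in the trace class operators of $\tau$, such that $(A\phi)(g)=\int_{\bar U}k_A(g,\bar u)\phi(\bar u)\,d\bar u$. A change of variables gives
$$\delta_Q(a_t)^{1/2}e^{-t(\lambda,H)}\,trace(\pi(a_t)A)=\int_{\bar U}trace\ k_A(\bar u,a_t\bar ua_t^{-1})\,d\bar u.$$
The integrand is bounded by a constant times
$$e^{(Re\lambda+\rho_Q,H_Q(\bar u))}\,e^{(\rho_Q-Re\lambda,H_Q(a_t\bar ua_t^{-1}))}.$$
For dominant $\zeta$, we have $(\zeta,H_Q(\bar u))\leq(\zeta,H_Q(a_t\bar ua_t^{-1}))$. Taking $\zeta=Re\lambda-\rho_Q$, we see that the bound is at most $e^{2(\rho_Q,H_Q(\bar u))}$, which is integrable. So the integral tends to $trace\ k_{JA}(1,1)$.

Move $J$ to the right past $\pi(\gamma)\pi(h)$ and apply (3). Use also that $D^G(a_t\gamma)$ is equivalent to $\delta_Q(a_t\gamma)D^L(\gamma)$. We obtain that $j(t)$ tends to
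$$D^L(\gamma)^{1/2}\int h(y)\,h(y^{-1}\bar u^{-1}ul)\,V(\bar uy)\,\delta_Q(l)^{-1/2}\omega(l)^{-1}\,ch(\gamma l)\,dy\,d\bar u\,du\,dl,$$
where $ch$ is the character of $\tau_\lambda$. As the support of $h$ shrinks, this number tends to $V(1)\Theta_L^L(\tau_\lambda,\gamma)$.

Suppose that $d>0$, and choose $\gamma$ at which the leading coefficient of $F$ is non-zero. For $h$ of small support, (2) contradicts the convergence of $j(t)$. So $d=0$, and (2) gives the proposition. $\square$

\section{The Fourier transform}

\subsection{Statement of the theorem}

Let $M$ be any Levi space, $\tilde T$ an elliptic torus of $M$ and $P\in{\cal P}(M)$. For $w\in W^G$, put
$$R_w=M\cap wL,\qquad b_w=p_M(b_{R_w}^{wL})\in\B_M.$$
Then $b_w\neq0$ if and only if $\A_M+\A_{wL}=\A_{R_w}$. Only such $w$ are considered. Note that $P\cap wL$ belongs to ${\cal P}^{wL}(R_w)$. Define
$$(1)\qquad{\bf c}^P=\sum_{w\in W^M\backslash W^G/W^L}b_w\sum_{\chi\in{\cal X}(R_w)}n_{P\cap wL}(w\tau,\chi)\ {\bf m}^P(\chi_{w\lambda})\ \Theta_{R_w}^M(\chi_{w\lambda}).$$
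In ${\bf m}^P$ we omit the factors indexed by roots $\beta$ of $wL$, for which $b_w[\beta]_M=0$.

If $\lambda$ is generic, then $\chi_{w\lambda}$ is generic for the ambient space $M$, because $\A_M+\A_{wL}=\A_{R_w}$. By 3.5, ${\bf c}^P$ is locally a finite sum of exponentials. The directions in the term indexed by $w$ are $M(\C)$-conjugate to $w$. Their images contain $\A_M\cap\A_{wL}$, so all the terms are admissible.

\stm{Theorem}{For generic $\lambda\in\A_{L,\C}$, we have
$$\Th_M(\tau_\lambda)=\Psi^P({\bf c}^P)$$
on the regular $P$-positive elements of $\tilde T(\R)$. In particular, $\Theta_L^G(\tau_\lambda)$ is the coefficient of $b_M^G$ in $\Psi^P({\bf c}^P)$.}

The proof occupies the next four paragraphs.

{\bf Remarks.} (2) The theorem determines every term of 1.3(2). The non-elliptic terms are given by 1.3(4), in which the parameters are again generic for $S$, since $\A_L+\A_S=\A_R$. The kernels are continuous for regular $\gamma$ and imaginary $\lambda$. So their values at non-generic $\lambda$, or on the boundary of a chamber, are limits of the above expression.

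(3) Take for example $G=GL(2,\R)$, with $L=M$ the diagonal torus and $\alpha$ the positive root. For $|\alpha(\gamma)|>1$, the theorem gives
$$\Theta_M^G(\tau_\lambda,\gamma)=|\check\alpha|\sum_{w\in W^G}(w\tau_\lambda)(\gamma)\Big(\sum_{m\geq1}\frac{\alpha(\gamma)^{-m}}{m-s_w}-\frac{1}{2s_w}-\frac{\pi\,\tau(-1)}{2\sin(\pi s_w)}\Big),$$
where $s_w=(w\lambda,\check\alpha)$.

\subsection{Reduction to an exponential polynomial}

The theorem is a tautology if $M=G$. If $L=G$, it is the definition of the constants $n_P$. We exclude these two cases. We argue by induction on $\dim(G)$ and, for fixed $G$, by induction on $a_M$. We prove at the same time

(1) if $M\subset L$ and $n_{P\cap L}(\tau,\chi)\neq0$, then $m^Q(\chi_\lambda)=m^Q(\tau_\lambda)$ for all $Q\in{\cal P}(L)$.

Let $S\in{\cal L}(M)$ with $S\neq G$. The coefficient of $b_M^S$ in $\Psi^P({\bf c}^P)$ involves only the $w$ with $wL\subset S$, and only the roots of $S$. Group these $w$ into cosets under $W^S$ and compare with 1.4(1). The theorem for $S$ shows that this coefficient is $\Th_M^S$. Hence
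$$(2)\qquad\Th_M=\Psi^P({\bf c}^P)+E^P\,b_M^G$$
for a scalar function $E^P$ on the $P$-positive region. This step uses only the induction on $\dim(G)$, so (2) is available for every $M$.

Both $\Th_M$ and $\Psi^P({\bf c}^P)$ satisfy 2.1(3). So $p(\partial)E^P=p(\xi_\tau+\lambda)E^P$ for all invariant $p$. Locally, $E^P$ is therefore an exponential polynomial with exponents in $W^G_\C(\xi_\tau+\lambda)$, whose coefficients are meromorphic in $\lambda$. We must show that it is zero.

\subsection{The imaginary roots}

\stm{Lemma}{The function $\varepsilon E^P$ is a single exponential polynomial on the $P$-positive part of $\tht(\R)$. The direction of each of its exponents is the restriction of some $w\in W^G$ with $M\subset wL$.}

Proof. The region is convex, and it meets only singular hyperplanes of types (a) and (b). By 3.2, applied to $G$ and to $M$, nothing happens at those of type (a). Consider one of type (b). If its root is compact, then both $\Th_M$ and ${\bf c}^P$ satisfy $u^++u^-=0$, and so does $E^P$.

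Suppose that the root is not compact, and choose $P_1\in{\cal P}(M_1)$ contained in $P$. We claim that
$$(1)\qquad{\bf c}^{P,+}+{\bf c}^{P,-}=c\,C^*(p_M{\bf c}^{P_1}).$$
A term $w_1$ of ${\bf c}^{P_1}$ survives $p_M$ if and only if $\A_M+\A_{w_1L}=\A_{M_1\cap w_1L}$. In that case $M\cap w_1L=M_1\cap w_1L$ and $P\cap w_1L=P_1\cap w_1L$. So the surviving double cosets are represented exactly once by the products $w_1=uw$, where $w$ is as in 5.1(1) and $u\in W^{M_1}\backslash W^M$ satisfies $uR_w\subset M_1$. The element $u$ fixes $\A_M$ and $P$. Hence $b_{uw}=b_w$, ${\bf m}^P(u\chi)={\bf m}^P(\chi)$, and $n_{P\cap uwL}(uw\tau,u\chi)=n_{P\cap wL}(w\tau,\chi)$. Now (1) follows from 3.5(1).

Apply $\Psi^P$ to (1), and use 2.2(2) and 2.2(3). The right side becomes $c\,C^*(p_M\Psi^{P_1}{\bf c}^{P_1})$. By 5.2(2) for $M_1$, this equals $c\,C^*(p_M\Th_{M_1})$, since $p_M(b_{M_1}^G)=0$. Thus $\Psi^P({\bf c}^P)$ and $\Th_M$ satisfy the same relation (b), and $E^{P,+}+E^{P,-}=0$. This proves the first assertion.

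The exponential polynomial $\varepsilon E^P$ is $\Lambda$-periodic. By 3.3(1), its directions map $\A_L$ into $\A_M$. The second assertion follows from 1.1(1). $\square$

\medskip

Neither side of the theorem changes when $(L,\tau,\lambda)$ is replaced by a conjugate under $W^G$. We may therefore suppose that $M\subset L$, and it is enough to consider the exponents whose direction is the inclusion $\A_L\subset\A_M$. We denote by $u_1$ the part of an exponential polynomial $u$ formed by these exponents. It remains to prove that $E^P_1=0$.

Only the term $w=1$ of 5.1(1) has this direction. So
$$(2)\qquad{\bf c}^P_1=b_M^L\sum_{\chi\in{\cal X}(M)}n_{P\cap L}(\tau,\chi)\,{\bf m}^P(\chi_\lambda)\,\Theta_M^M(\chi_\lambda).$$

\subsection{Crossing a wall}

\stm{Lemma}{Suppose that $M\subsetneq L$. Then $E^P_1$ depends only on $P\cap L$.}

Proof. The chambers $P$ with a given $P\cap L$ fill a convex cone. So we may compare two adjacent chambers $P,P'$ with $P\cap L=P'\cap L$. Let $Q$ and $S$ be as in 2.3, and put $b=b_M^S$. We have $S\not\subset L$. Hence $S\cap L=M$, $\A_S+\A_L=\A_M$ and $S\neq G$.

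Take for $\eta$ a point in general position on the wall between the two regions. It is regular, or it lies on a singular hyperplane of type (c). Let $\ell$ be a small complex half-circle about $\eta$, from the side of $P$, marked $+$, to that of $P'$. By 3.2,
$$\Th_M^-=\ell_*\Th_M^++c_1\,b\,\Th_M^++c_2\,b\,C^*(1-s^*)\Th_S^+.$$
Here $c_1=c_2=0$ in the regular case, and $c_1=\pm i\pi|\check\alpha|$ comes from the continuation of the logarithm in case (c). The constants are the same for the ambient spaces $G$ and $S$.

Insert 5.2(2) for $P$ and for $P'$. Insert also $\Th_S=\Psi^Q({\bf c}^Q)$, which holds by the induction on $a_M$. By 2.2(3) we have $b\,\Psi^P=b\,\Psi^Q=b\,\Psi^{P'}$, and by 2.2(2) the operator $\Psi^Q$ commutes with $C^*$ and $s^*$. Apply Proposition 2.3 and cancel the injective operator $\Psi^{P'}$. We get
$$(1)\qquad{\bf c}^{P'}-{\bf c}^P+(E^{P'}-E^P)\,b_M^G={\cal W}(b\,{\bf c}^P,b\,{\bf c}^Q),$$
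where
$${\cal W}(u,v)=B(u)+c_1u+c_2\,C^*(1-s^*)v.$$
The operator ${\cal W}$ is $\B_M$-linear and is the same for $G$ and for $S$. It moves exponents only by conjugations in $S(\C)$. By 1.1(1), only the terms $w\in W^SW^L$ of ${\bf c}^P$ and ${\bf c}^Q$ contribute to ${\cal W}(b\,{\bf c}^P,b\,{\bf c}^Q)_1$. We now identify these terms.

For $\chi\in{\cal X}(M)$, let ${\bf c}^{P\cap S}[\chi]$ and ${\bf c}^S[\chi]$ be the functions 5.1(1) formed with $(S,M,\chi_\lambda)$ in place of $(G,L,\tau_\lambda)$. The parameter $\chi_\lambda$ is generic for $S$, because $\A_S+\A_L=\A_M$. From the definition,
$${\bf c}^S[\chi]=\Theta_M^S(\chi_\lambda),\qquad b\,{\bf c}^{P\cap S}[\chi]=b\sum_{u\in W^S/W^M,\ uM=M}\Theta_M^M(u(\chi_\lambda)).$$
Let $x_\chi\in\B_M$ be the product of $n_{P\cap L}(\tau,\chi)\,b_M^L$ and of those factors of ${\bf m}^P(\chi_\lambda)$ whose root lies in $U_Q$ and not in $L$.

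In ${\bf c}^Q$, the only relevant term is $w=1$. Its product with $b$ is $\sum_\chi x_\chi\,b\,{\bf c}^S[\chi]$.

In ${\bf c}^P$, the relevant terms are indexed by $u\in W^M\backslash W^S/W^M$. If $b\,b_u\neq0$, then $\A_S+\A_{uL}=\A_{R_u}$. So $R_u=S\cap uL=uM$, and hence $uM=M$. For such $u$, we have $P\cap uL=Q\cap uL=u(P\cap L)$. Since $u$ fixes $\A_S$ and $Q$, we also have $b\,b_u\,{\bf m}^P(u(\chi_\lambda))=b\,b_M^L\,{\bf m}^P(\chi_\lambda)$. The product of these terms with $b$ is therefore $\sum_\chi x_\chi\,b\,{\bf c}^{P\cap S}[\chi]$.

Relation (1) holds for the ambient space $S$, with no term $E$, since the theorem is known for $S$. Consequently
\begin{align*}
{\cal W}(b\,{\bf c}^P,b\,{\bf c}^Q)_1&=\sum_\chi x_\chi\big({\bf c}^{P'\cap S}[\chi]-{\bf c}^{P\cap S}[\chi]\big)_1\\
&=\sum_\chi x_\chi\big({\bf m}^{P'\cap S}(\chi_\lambda)-{\bf m}^{P\cap S}(\chi_\lambda)\big)\Theta_M^M(\chi_\lambda).
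\end{align*}
The second equality holds because the elements of $W^S$ which fix $\A_L$ form the group $W^S\cap W^L=W^M$. By 5.3(2), the last expression is ${\bf c}^{P'}_1-{\bf c}^P_1$. Now (1) gives $E^{P'}_1=E^P_1$. $\square$

\subsection{End of the proof}

Fix $P\cap L$ and let $Q\in{\cal P}(L)$. By Lemma 5.4, we may take $P=(P\cap L)U_Q$. If $M=L$, we simply take $Q=P$. Choose $H$ in the open chamber of $Q$. Let $\lambda$ be generic and within distance $1$ of a large multiple of $H$.

We examine $e^{-t(\lambda,H)}\Th_M(\tau_\lambda,a_t\gamma)$ for $P$-positive $\gamma$, by means of 5.2(2). Its exponents have the form $\xi_0+\iota(\lambda)-\kappa$, with $(\kappa,H)\geq0$. If $\iota$ is not the inclusion, then $\iota(H)\neq H$, so $(\iota(H),H)<(H,H)$ and the corresponding terms tend to $0$. If $\iota$ is the inclusion, then $(\xi_0,H)=0$. In that case the terms with $\kappa\neq0$ contain the factor $b_M^L$, so their roots lie in $U_Q$, and they tend to $0$ as well. What remains is ${\bf c}^P_1+E^P_1b_M^G$. After normalization, the first summand is independent of $t$ and the second is polynomial in $t$.

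So Proposition 4.2 applies. Together with Lemma 3.4 and 5.3(2), it gives
$$(1)\qquad E^P_1=\sum_{\chi\in{\cal X}(M)}n_{P\cap L}(\tau,\chi)\big(m^Q(\tau_\lambda)-m^Q(\chi_\lambda)\big)\Theta_M^M(\chi_\lambda).$$
By meromorphy, this holds for all generic $\lambda$. If $M=L$, the right side is zero. Suppose that $M\neq L$.

If $a_L-a_G=1$, replace $Q$ by $\bar Q$. The right side of (1) changes sign, by 4.1(2). The left side does not change, by Lemma 5.4. So both sides vanish. This holds on every elliptic torus of $M$, and 5.2(1) follows from the independence of the elliptic characters.

If $a_L-a_G>1$, group the factors of 4.1(2) according to the Levi spaces $L'\supset L$ with $a_{L'}=a_L-1$. We get
$${\bf m}^Q(\chi_\lambda)=\prod_{L'}\big(1+m^{Q\cap L'}(\chi_\lambda)\,b_L^{L'}\big),$$
and likewise for $\tau_\lambda$. The factors agree, by 5.2(1) for the ambient spaces $L'$. This proves 5.2(1) for $G$, and (1) gives $E^P_1=0$. The theorem is proved. $\square$

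\section{The map $\epsilon_{\tilde M}$}

\subsection{An elementary lemma}

Suppose that $r=a_M-a_G\geq1$. For a multiple $\beta$ of a root of $\A_M$, let $sgn_P(\beta)$ be its sign on the chamber of $P$. Let ${\cal F}$ be the space of families $(F^P)_{P\in{\cal P}(M)}$ of meromorphic functions on $\A_{M,\C}$ spanned by the families
$$F^P(\lambda)=\prod_{i=1}^rsgn_P(\beta_i)\,g_i((\lambda,\beta_i)),$$
where the $\beta_i$ are linearly independent roots and each $g_i$ is one of the functions in 4.1(1). By 4.1(2), the family $(m^P(\pi_\lambda))_P$ belongs to ${\cal F}$ for every elliptic $\pi$ on $M$.

\stm{Lemma}{A family in ${\cal F}$ which does not depend on $P$ is zero.}

Proof. Let $F$ be the common value and let $\beta$ be a root. Choose adjacent chambers separated by the kernel of $\beta$. Passing from one to the other changes the sign of the terms which involve a multiple of $\beta$, and it leaves the other terms unchanged. So the sum of the former terms is zero, and $F$ has no polar hyperplane of the form $(\lambda,\beta)=c$. As $\beta$ is arbitrary, $F$ is entire.

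Restrict $F$ to a line $\lambda_0+zH$, where $H\in\A_M$ is regular. Each term is bounded outside small discs about its poles, which lie in finitely many arithmetic progressions. Each term also tends to $0$ as $|Im(z)|\to\infty$. By the maximum principle and Liouville's theorem, $F=0$. $\square$

\subsection{The endoscopic kernel}

Let $(KG,K\tilde G,{\bf a})$ be a $K$-triple and let $K\tilde M$ be a $K$-Levi space, as in [IX] section 8.

\stm{Theorem}{For $K$-finite $f$, the endoscopic integral $I_{K\tilde M}^{K\tilde G,{\cal E}}(\gamma,\omega,f)$ is given by the same formula 1.3(2) as $I_{K\tilde M}^{K\tilde G}(\gamma,\omega,f)$, with the kernels of Theorem 5.1. Equivalently, $\epsilon_{K\tilde M}=0$.}

Proof. We follow the induction of [V] 1.1, so the results of [IX] section 8 are available. We may suppose that $M\neq G$. Let $\tilde T$ be an elliptic torus in a component $M$ of $K\tilde M$. By [IX] 8.4--8.7, each of the integrals under consideration has a unique symmetric expansion
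$$\sum_{R,\sigma,{\cal H}}\int_{\cal H}a_{R,\sigma,{\cal H}}(\gamma,\lambda)\,I^R(\sigma_\lambda,f_R)\,d\lambda.$$
Here $\sigma$ is elliptic, and ${\cal H}$ runs over a finite set, depending on $\sigma$, of affine subspaces of $i\A_R$.

Suppose that on the $P$-positive region the kernels are series of exponentials, with exponents that depend affinely on $\lambda$. We define the {\it principal part} of the expansion as follows. Keep only the ${\cal H}$ of dimension $a_M$. In their kernels, keep only the exponents which are imaginary on $\A_M$ and whose dependence on $\lambda$ maps the vector space underlying ${\cal H}$ onto $i\A_M$.

Let us compute the principal part of $I_M^G$. A non-elliptic term of 1.3(2) contributes nothing. Indeed, in 1.3(4) we have $S\neq G$ and $\A_L\cap\A_S=\A_G$, so no $S(\C)$-conjugate of $\A_L$ contains $\A_S$. For an elliptic term, Theorem 5.1 shows that only the $w$ with $wL=M$ contribute, and only through the term $r=0$ of the series 2.2(1). They give the conjugate of $m^P(\pi_\lambda)\Theta_M^M(\pi_\lambda,\gamma)$, where $\pi$ is elliptic on $M$. So the principal part has the form
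$$(1)\qquad\sum_\pi\int_{i\A_M}\sum_jF_{\pi,j}^P(\lambda)\,\phi_{\pi,j}(\gamma)\,e^{-(\lambda,H_M(\gamma))}\,I^M(\pi_\lambda,f_M)\,d\lambda.$$
Here $\pi$ runs over elliptic representations of $K\tilde M$, the sum over $j$ is finite, and $(F_{\pi,j}^P)_P\in{\cal F}$. The functions $\phi_{\pi,j}$ are invariant under $\exp(\A_M)$ and do not depend on $P$ or $\lambda$.

The principal part of the endoscopic integral also has the form (1). To see this, unwind the inductive definitions, as in the proofs of [IX] 8.5 and 8.6. The endoscopic integral becomes a finite sum of integrals $I_{M'}^{G'}(\delta,f')$, multiplied by constants and by transfer factors for $M$. Each $G'$ is an iterated elliptic endoscopic space, $\delta$ is elliptic in $M'$, and $f'$ is a transfer of $f$. Modulo the auxiliary central tori, we have $\A_{M'}=\A_M$ and $\A_{G'}=\A_G$. The roots of $\A_{M'}$ in $G'$ are multiples of roots of $\A_M$ in $G$, so the space ${\cal F}$ for $G'$ is contained in that for $G$. Apply the previous computation to each $G'$. By [IV], we may choose each successive transfer so that its unstable spectral components vanish. Spectral transfer then expresses each elliptic component of $f'$ as a finite combination of elliptic components of $f$, with the same parameter $\lambda$. This operation and multiplication by the transfer factors do not involve $P$, and they preserve the form (1).

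Now consider the difference of the two integrals, which is $I^M(\gamma,\omega,\epsilon_{K\tilde M}(f))$. By [IX] Proposition 8.8, its kernels vanish when $\dim({\cal H})>a_M$. When $\dim({\cal H})=a_M$, the product of the kernel with $\varepsilon$ is a single exponential polynomial on all of $\tht(\R)$. This polynomial is $\Lambda$-periodic, so all its exponents are of the kind kept in the principal part. The principal part of the difference is therefore independent of $P$, and it has the form (1). For generic $\lambda$, the exponentials produced by symmetrizing (1) are linearly independent. So each sum $\sum_jF_{\pi,j}^P(\lambda)\phi_{\pi,j}(\gamma)$ is independent of $P$, and it vanishes by Lemma 6.1. Thus only subspaces ${\cal H}$ of dimension less than $a_M$ remain.

For a given $K$-finite $f$, there are finitely many remaining triples $(R,\sigma,{\cal H})$. Let $\pi$ be an elliptic representation of $K\tilde M$. By comparing dimensions, we can choose $z\in\mathfrak{Z}(G)$ which acts by zero on all the families $(\sigma_\lambda)_{\lambda\in{\cal H}}$, and by a non-zero polynomial $z(\lambda)$ on the family $(\pi_\lambda)$. Then $\epsilon_{K\tilde M}(zf)=0$. By [IX] 8.3(1) and 8.9(1),
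$$z(\lambda)\,I^M(\pi,\lambda,\epsilon_{K\tilde M}(f))=0.$$
The second factor is meromorphic in $\lambda$, so it vanishes. The function $\epsilon_{K\tilde M}(f)$ is cuspidal and $\pi$ is arbitrary. Hence $\epsilon_{K\tilde M}(f)=0$. $\square$

\bigskip

{\bf Bibliography}

[A1] J. Arthur: {\it The local behaviour of weighted orbital integrals}, Duke Math. J. 56 (1988)

[A2] -----------: {\it On the Fourier transforms of weighted orbital integrals}, J. reine angew. Math. 452 (1994)

[A3] -----------: {\it An asymptotic formula for real groups}, J. reine angew. Math. 601 (2006)

[A4] -----------: {\it Parabolic transfer for real groups}, J. AMS 21 (2008)

[A5] -----------: {\it On a family of distributions obtained from Eisenstein series II: explicit formulas}, Amer. J. of Math. 104 (1982)

[AHS] J. Arthur, R. Herb, P. Sally: {\it The Fourier transform of weighted orbital integrals on $SL(2,\R)$}, Contemp. Math. 53 (1986)

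[B] A. Bouaziz: {\it Formule d'inversion des int\'egrales orbitales sur les groupes de Lie r\'eductifs}, J. Funct. Anal. 134 (1995)

[C] W. Casselman: {\it Characters and Jacquet modules}, Math. Ann. 230 (1977)

[FS] A. Fomin, N. Shapovalov: {\it A property of the characters of irreducible representations of real semisimple Lie groups}, Funct. Anal. Appl. 8 (1974)

[HD] C. Halleck-Dub\'e: {\it The weighted fundamental lemma for non-split groups}, arXiv:2611.26750

[HS] H. Hecht, W. Schmid: {\it Characters, asymptotics and $\mathfrak{n}$-homology of Harish-Chandra modules}, Acta Math. 151 (1983)

[HO] G. Heckman, E. Opdam: {\it Root systems and hypergeometric functions I}, Compositio Math. 64 (1987)

[He] R. Herb: {\it Discrete series characters and Fourier inversion on semisimple real Lie groups}, Trans. AMS 277 (1983)

[Ho1] W. Hoffmann: {\it The Fourier transforms of weighted orbital integrals on semisimple groups of real rank one}, J. reine angew. Math. 489 (1997)

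[Ho2] -----------: {\it On the differential equations satisfied by weighted orbital integrals}, Annals of Math. 154 (2001)

[Ho3] -----------: {\it Asymptotic and descent formulas for weighted orbital integrals}, arXiv:0808.4144

[Ho4] -----------: {\it Weighted orbital integrals}, preprint, SFB 701, Bielefeld (2008)

[Moe] C. Moeglin: {\it Appendice \`a la formule des traces locale}, preprint (2013)

[R] D. Renard: {\it Formule d'inversion des int\'egrales orbitales tordues}, J. Funct. Anal. 147 (1997)

[VW] D. Vogan, N. Wallach: {\it Intertwining operators for real reductive groups}, Adv. Math. 82 (1990)

[W] J.-L. Waldspurger: {\it La formule des traces locale tordue}, arXiv:1205.1100

[WCP] H. Wang, X. Cui, Z. Peng: {\it The Fourier kernel and invariant trace formula of $GL(3)$}, arXiv:2611.11135

[IV], [V], [IX] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue IV, V, IX}, arXiv:1403.1454, 1404.2402, 1412.2565

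[X] C. Moeglin, J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue X: stabilisation spectrale}, arXiv:1412.2981

\end{document}
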